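# Truthfulness of the price-setting mechanism, by comparing two runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Muthukrishnan, Nikolova and Pál introduced the price-setting mechanism for scheduling budget-constrained advertisers into ad slots. Their main theorem says that it is truthful for bidders who maximize clicks. We give a short, self-contained proof that compares the truthful run directly with a deviating run, using one counting inequality and a cycle of four prices. The proof also shows that the original statement needs a correction: it can fail when a bidder's true maximum price equals another bidder's bid. We determine exactly when it fails, and so prove the theorem at every profile where it is true.

## 1. Introduction

There are $n$ bidders and $n$ slots. The slots receive $D_1\ge\dots\ge D_n\ge0$ clicks per day; we pad with empty slots if necessary. A schedule time-shares the slots so that, at each moment, a slot holds at most one bidder and a bidder holds at most one slot.

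Say that $x$ clicks at price $q$ per click **respect** the pair $(b,B)$ if $q\le b$ and $qx\le B$. Each bidder has a private type $(m,B)$, consisting of a maximum price per click and a budget. Her utility is her number of clicks if her outcome respects her type, and $-\infty$ otherwise.

Bidder $i$ reports a bid $b_i$ and a budget $B_i$. Equal bids are ranked by a fixed priority order. A report is **profitable** if it gives strictly more utility than the truth.

### Previous work

The main theorem of Feldman et al. [1, Theorem 4] states that their price-setting mechanism, recalled in Section 2, admits no profitable report. Their argument shows that clicks are monotone in the budget and, separately, in the bid. It lowers the report continuously and follows the events at which blocks of slots split, merge or gain a bidder. It uses four lemmas and a separate theorem for the budgets-only case, and its main steps are given as sketches. I know of no other proof for this model.

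Alimohammadi, Mehta and Perlroth [2] and Liu, Shen and Wang [3] prove incentive compatibility for related first-price and market-clearing mechanisms. Their items are sold separately, without the one-slot-at-a-time constraint. Afiouni and Kroer [4] study existence, uniqueness and computation of pacing equilibria in a class that includes position auctions. Wilkens, Cavallo, Niazadeh and Taggart [5] observe that ties obstruct truthfulness for value maximizers, and they work with truthfulness almost everywhere.

### Results

**Theorem 1 (truthfulness).** Fix a bidder $a$ of type $(m,B)$ and any reports of the others in which nobody bids exactly $m$. Then $a$ has no profitable report.

The other bidders may tie among themselves. Bidder $a$ may change both numbers at once, in either direction, and her new bid may create a tie.

The hypothesis on $m$ does not appear in [1], but it cannot be dropped.

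**Example.** Take one slot with 4 clicks and two bidders, both of type $(1,3)$. Under truthful reports the price is 1. The bidder with priority gets 3 clicks and the other gets 1. If the second bidder reports $(2,3)$, she is ranked first. Her budget alone supports only the price $3/4$, so the price again stops at 1. She now gets 3 clicks, and this outcome respects her true type.

No other treatment of tied bids repairs this. Each bidder can secure 3 of the 4 clicks by moving to a profile without ties.

The next theorem has no hypothesis on ties.

**Theorem 2 (all profiles).** Fix a bidder $a$ of type $(m,B)$ and any reports of the others.

1. No report with bid at most $m$ is profitable.
2. The maximum utility that $a$ can obtain by any report equals her utility from the truth when she is moved to the top of the priority order.

So the truth is optimal if and only if losing a tie costs her no clicks. Part 1 contains both monotonicity lemmas of [1], since an outcome that respects a smaller report also respects a larger one.

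The main contribution is the proof of Theorem 1 in Sections 2 and 3. It uses no continuous deformation, no separate treatment of bids and budgets, no convex program, and no external theorem. The example and Theorem 2 are, to my knowledge, also new. We do not discuss the revenue and Nash equilibrium results of [1].

Two ingredients are familiar. The counting inequality is the standard uncrossing argument for polymatroids; see [6]. The fact that each bidder spends her budget or pays her bid is present in [1], and corresponds to "no unnecessary pacing" in [7].

## 2. The mechanism

Write $z(Y)=\sum_{i\in Y}z_i$ for a vector $z$. For a set $Y$ of bidders, let
$$f(Y)=D_1+\dots+D_{|Y|}.$$
We use only that $f(\emptyset)=0$, that $f$ is nondecreasing, and that
$$f(U\cup V)-f(V)\le f(U)-f(U\cap V).\tag{1}$$
Inequality (1) holds because each side is a sum of $|U\setminus V|$ consecutive $D$'s, and the left sum starts no earlier.

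A bidder with zero bid or zero budget is a dummy and gets nothing. Such a report is never profitable. A bidder of such a type cannot profit either, since clicks will always have a positive price. We therefore take all bids and budgets to be positive reals. Write $i\succ j$ if $i$ has the higher bid, or an equal bid and higher priority.

The mechanism works in rounds. Let $A$ be the set of bidders already served. For sets $Y,K$ of unserved bidders, put
$$d(Y)=f(A\cup Y)-f(A),\qquad \pi(K)=\max_{\emptyset\ne Y\subseteq K}\frac{B(Y)}{d(Y)}.$$
Here $\pi(\emptyset)=0$, and a ratio with zero denominator is $\infty$.

**One round.**

1. Number the unserved bidders $1\succ2\succ\cdots$. Take the least $k\ge1$ such that $K=\{1,\dots,k\}$ satisfies $\pi(K)\ge b_{k+1}$, where the bid after the last is 0. Call the bidders in $K$ **active**, and set $p=\min\{\pi(K),b_k\}$.
2. If $\pi(K)>b_k$, **cut** bidder $k$: lower her budget to the largest value for which the resulting budgets $\hat B$ satisfy
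$$\hat B(Y)\le p\,d(Y)\quad\text{for all }Y\subseteq K.\tag{2}$$
Otherwise put $\hat B=B$, and (2) already holds.
3. Let $S\subseteq K$ be a largest set that is **tight**, meaning that equality holds in (2). **Serve** each $i\in S$ with $c_i=\hat B_i/p$ clicks at price $p_i=p$, using the best $|S|$ remaining slots.

This is the mechanism of [1, Section 4.1] in set notation. Among sets of a given size, the ratio $B(Y)/d(Y)$ is maximized by the largest budgets. So $\pi$ is the price computed by their routine Find-Price-Block, $S$ is its block, and a cut bidder is their threshold bidder.

If only empty slots remain, our rule records each remaining bidder as buying zero clicks at her bid, whereas [1] records price 0. This is only bookkeeping, since an outcome with zero clicks is never profitable.

**The round is well defined.** Without a cut, a set attaining $\pi(K)$ is tight. With a cut, the choice of $k$ gives $\pi(K\setminus\{k\})<b_k=p$. So (2) is strict for nonempty sets avoiding $k$, and it holds for all sets when $\hat B_k=0$. The largest permitted value of $\hat B_k$ makes some set containing $k$ tight. Hence $S$ is always nonempty, and *a cut bidder is served in that same round, at a price equal to her bid*.

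Every bidder's outcome respects her report, since $p\le b_k$ and $\hat B\le B$. We need three more facts about a run.

**Lemma 3.**

(a) Prices do not increase from one round to the next.

(b) Every set $Y$ has $c(Y)\le f(Y)$. Equality holds if $Y$ is the set served in the first $r$ rounds, for any $r\ge0$.

(c) If $(x,q)$ respects bidder $i$'s report and $x>c_i$, then $q\le p_i$. Equality is possible only if $i$ is cut.

*Proof.* (a) Let $L=K\setminus S$; nobody in $L$ was cut. For nonempty $Y\subseteq L$, inequality (2) is strict for $S\cup Y$ and tight for $S$. Subtracting gives $B(Y)<p\,d_{\rm next}(Y)$, where the subscript refers to the next round. Thus
$$\pi_{\rm next}(L)<p.\tag{3}$$
If the next active set lies within $L$, the next price is below $p$ by (3). Otherwise it contains a bidder outside $K$, and the next price is at most $b_{k+1}\le p$.

(b) Suppose inductively that $c(A)=f(A)$ and that the inequality holds for subsets of $A$. Then $c(A\cup S)=f(A)+d(S)=f(A\cup S)$. For $Y\subseteq A\cup S$, (2) and (1) give
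$$c(Y)=c(Y\cap A)+c(Y\cap S)\le f(Y\cap A)+f(Y\cup A)-f(A)\le f(Y).$$

(c) If $i$ is cut, then $q\le b_i=p_i$. Otherwise $q\le B_i/x<B_i/c_i=p_i$. ∎

## 3. Proof of Theorem 1

Compare two runs that differ only in $a$'s report. In the first she reports her type $(m,B)$, and the outcome is $(c,p)$. In the second the outcome is $(c',p')$. Suppose that she profits: $c'_a>c_a$ and $(c'_a,p'_a)$ respects $(m,B)$.

Let $U$ be the set of bidders served *no later than* $a$ in the first run. Let $V$ be the set served *strictly before* $a$ in the second. By Lemma 3(b) and (1),
$$c'(U\setminus V)\le f(U\cup V)-f(V)\le f(U)-f(U\cap V)\le c(U\setminus V).$$
Bidder $a$ lies in $U\setminus V$ and gains clicks. So some other bidder $j\in U\setminus V$ loses clicks: $c'_j<c_j$. Now
$$p'_a\ \le\ p_a\ \le\ p_j\ \le\ p'_j\ \le\ p'_a.$$
The reasons, from left to right, are:

- Lemma 3(c) for $a$ in the first run, with $(x,q)=(c'_a,p'_a)$;
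- Lemma 3(a), since $j\in U$;
- Lemma 3(c) for $j$ in the second run, with $(x,q)=(c_j,p_j)$;
- Lemma 3(a), since $j\notin V$.

All four prices are therefore equal. By the equality case of Lemma 3(c), $a$ is cut in the first run and $j$ is cut in the second. Cut bidders pay their bids, so $m=p_a=p'_j=b_j$. This contradicts the hypothesis. ∎

## 4. Ties

The argument of Section 3 never used the priority order, and it used the hypothesis on $m$ only in its last sentence. It therefore proves the following.

**Proposition 4.** Consider two runs in which all bidders other than $a$ make the same reports. The priority orders may differ. Suppose that $a$'s second outcome respects her first report and gives her more clicks than her first outcome. Then there is a bidder $j\ne a$ such that:

- $b_j$ equals $a$'s first bid;
- in the first run, $a$ is cut and $j$ is served no later than $a$;
- in the second run, $j$ is cut and $a$ is served no later than $j$.

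Priority enters through one further observation.

**Lemma 5.** If $j$ is cut and $i\ne j$ is served no later than $j$, then $i\succ j$.

*Proof.* First we show that a bidder who is active but not served in some round is never cut. The set $L=K\setminus S$ is an initial segment of the remaining bidders, and all its bids are at least $p$. By (3), step 1 of the next round cannot stop before the end of $L$. If it stops exactly there, (3) shows that there is no cut. So all members of $L$ are active again and none is cut. The claim follows by induction.

Now suppose $j\succ i$. In the round that serves $i$, bidder $j$ is active but is not the last active bidder. She is not cut in that round, and by the claim she is not cut later. This is a contradiction. ∎

**Proof of Theorem 2.** By Lemma 5, the bidder $j$ of Proposition 4 satisfies
$$j\succ a\ \text{ in the first run},\qquad a\succ j\ \text{ in the second}.\tag{4}$$

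*Part 1.* Compare the truthful run with a profitable deviation, under the same priority order. Then $b_j=m$, so the first half of (4) says that $j$ has priority over $a$. The second half then forces $a$'s new bid to exceed $m$.

*Part 2.* Let $(x,q)$ be $a$'s outcome when she is truthful and has top priority. Take this as the first run. Then $b_j=m$ and $j\succ a$ cannot both hold. So no report under the actual priority order gives her utility above $x$.

It remains to attain $x$ under the actual order. If $x=0$, the truth does so. Otherwise let her report $(b^*,qx)$, where $b^*$ exceeds $m$ and all other bids. Call her outcome $(x^*,q^*)$.

The pair $(x,q)$ respects this report, and nobody else bids $b^*$. Proposition 4, with this run first and the top-priority run second, gives $x^*\ge x$. Also $q^*x^*\le qx\le B$, and hence $q^*\le q\le m$. The outcome respects her true type, so her utility is at least $x$. ∎

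An arbitrarily small random perturbation removes the exception. Perturbing bids to avoid ties is a standard device; see [8].

**Corollary 6.** Fix $\delta>0$. After collecting the reports, draw independent uniform weights $w_i\in[1,1+\delta]$. Run the mechanism on the reports $(w_ib_i,w_iB_i)$, and divide bidder $i$'s price by $w_i$. For every bidder, type and reports of the others, with probability one no report is profitable. In particular, the truth is a dominant strategy for expected utility.

*Proof.* The outcome $(x,q/w_a)$ respects $(m,B)$ exactly when $(x,q)$ respects $(w_am,w_aB)$. With probability one, $w_am\ne w_jb_j$ for all $j\ne a$. Apply Theorem 1. ∎

## 5. Remarks

**A schedule exists.** The incentive proofs do not use this, but we include the classical argument for completeness. Given real weights, number the bidders so that $w_1\ge\dots\ge w_n$, and write $[\ell]=\{1,\dots,\ell\}$. By Lemma 3(b),
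$$\sum_i w_ic_i=\sum_{\ell<n}(w_\ell-w_{\ell+1})\,c([\ell])+w_n\,c([n])\le\sum_i w_iD_i.$$
So no hyperplane separates $c$ from the convex hull of the permutations of $(D_1,\dots,D_n)$. Thus $c$ is a convex combination of assignments of bidders to slots, which is a schedule. By the equality case of Lemma 3(b), each round's bidders share exactly the clicks of their block of slots.

**The other truthfulness statements of [1].** The single-slot mechanism is the case $D_2=\dots=D_n=0$. The budgets-only mechanism is obtained by giving the bidders distinct bids that are large enough in both runs being compared. It is therefore truthful without exception. With click-through rates $\gamma_i$, the results apply to the scaled bids $\gamma_ib_i$ used in [1].

**Polymatroids and several keywords.** The mechanism and the proofs in Sections 2–4 apply unchanged to any nondecreasing $f$ with $f(\emptyset)=0$ that satisfies (1). The outcome then lies in the polymatroid of $f$. For example, suppose keyword $t$ has slots $D_{t,1}\ge D_{t,2}\ge\cdots$ and a publicly known set $N_t$ of interested bidders. Take
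$$f(Y)=\sum_t\bigl(D_{t,1}+\dots+D_{t,|Y\cap N_t|}\bigr),$$
which describes the AdWords polytope of [9]. Theorems 1 and 2 then cover the multiple-keyword setting proposed as an extension in [1, Section 5].
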